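\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\dem}{\noindent\underline{\bf Proof :} }
\newcommand{\fin}{\begin{flushright}$\bullet$\end{flushright}}

\begin{document}

\title{Unicellular Volterra operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnote{{\it AMS mathematical classification\/}: 47A15, 47B44, 47G10, 34A55.}}

\begin{center}{\bf Abstract}\end{center}

M. S. Brodskii and G. E. Kisilevskii proved in the sixties (cf \cite{bk,brodskii}, and the appendix of Gohberg and Krein's book \cite{gk}) that a simple dissipative Volterra operator $A$ with nuclear imaginary part is unicellular if and only if its characteristic function has exponential type $2\tr\im A$. This function is the monodromy of a system $W'=zH(t)W$ with $H\geq 0$. Their criterion thus leaves open the problem of finding the type, and of deciding unicellularity, from $H$. As far as I know, the earlier answers assume some regularity of $H$.

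Here $H$ is only measurable. I first show that unicellularity is a local property of $H$. It holds as soon as $H$ has rank one and its means over short intervals have norm greater than $\frac12$, and this constant is sharp. When $\im A$ has rank two, I solve the problem explicitly: $H$ defines a path in $\R^3$, the type is given by the length which remains when the tree-like parts of this path are erased, and the unicellular operators correspond to the reduced paths. In any finite rank, I characterize the type, and the pairs of systems with the same monodromy, by a boundary problem without spectral parameter. From rank three on, this gives a necessary and sufficient condition, but not a closed formula.

\section{Known facts about dissipative operators and an example}

A {\it Volterra operator} is a compact operator on a Hilbert space with spectrum $\{0\}$. It is {\it dissipative} if $\im A\geq 0$, {\it simple} if it is self-adjoint on no non-zero reducing subspace, and {\it unicellular} if its closed invariant subspaces are totally ordered by inclusion.

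Let $G$ be a separable complex Hilbert space of dimension $m$, with $2\leq m\leq\infty$. A {\it Hamiltonian} is a measurable map $H$ from $[0,\ell]$ to the non-negative operators of trace $1$ on $G$. We denote by $\lambda_1(t)\geq\lambda_2(t)$ the two largest eigenvalues of $H(t)$, and by $A_H$ the simple part of the operator
$$f\longmapsto i\int_0^t H(t)^{1/2}H(s)^{1/2}f(s)\,ds$$
on $L^2([0,\ell],G)$. For $s\leq t$ and $z\in\C$, let $W(t,s;z)$ be defined by
$$\partial_tW=zH(t)W,\qquad W(s,s;z)=I.$$
Let $\tau(s,t)$ be its exponential type in $z$. The function $W_H(z)=W(\ell,0;z)$ is the {\it monodromy} of $H$; it is the characteristic function of $A_H$. The next two theorems can be found in \cite{brodskii}.

\begin{theo}[Liv\v sic, Potapov, Brodskii]\label{model}
Any non-zero simple dissipative Volterra operator $A$, with $\im A$ nuclear of rank at most $m$, is unitarily equivalent to some $A_H$, with $\ell=2\tr\im A$. For $m$ finite, $A_H$ and $A_{\tilde H}$ are unitarily equivalent if and only if $W_{\tilde H}=UW_HU^{-1}$ for a constant unitary $U$.
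\end{theo}

\begin{theo}[Brodskii, Kisilevskii]\label{bkth}
$A_H$ is unicellular if and only if $\tau(0,\ell)=\ell$.
\end{theo}

The function theory that we need is contained in one lemma.

\begin{lemm}\label{type}
Let $\tau_x(s,t)=x^{-1}\log\|W(t,s;x)\|$ for $x>0$.
\begin{itemize}
\item[(i)] $W(t,s;z)$ is unitary for $\re z=0$ and contractive for $\re z\leq0$. For $\re z\geq 0$, its inverse is contractive and its norm is at most $e^{\tau(s,t)\re z}$.
\item[(ii)] $\tau(r,t)\leq\tau(r,s)+\tau(s,t)$ for $r\leq s\leq t$, and
$$\Big\|\int_s^tH\Big\|\leq\tau(s,t)\leq\int_s^t\lambda_1 .$$
\item[(iii)] There is a sequence $x_k\geq k$ such that $\tau_{x_k}\to\tau$ uniformly in $(s,t)$.
\end{itemize}
\end{lemm}

\dem For $y=Wa$ we have $(|y|^2)'=2\re z\,\langle Hy,y\rangle$. This gives unitarity, the two contraction properties and $0\leq\tau_x(s,t)\leq\int_s^t\lambda_1$. Let $h=\limsup_{x\to\infty}\tau_x(s,t)$. The Phragm\'en--Lindel\"of theorem, applied to the matrix coefficients of $W$, gives $\|W\|\leq e^{h\re z}$ for $\re z\geq0$. So $h=\tau(s,t)$, which proves (i) and the two upper bounds in (ii). The lower bound follows from (i) when $x\to0^+$, since $W(t,s;x)=I+x\int_s^tH+O(x^2)$.

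For (iii) we use Hayman's form of the Ahlfors--Heins theorem \cite{hayman}: if $u\leq 0$ is subharmonic in the right half-plane and $\alpha=\sup u(z)/\re z$, then $u(x)/x\to\alpha$ as $x\to+\infty$ outside a set of finite logarithmic measure. For $u=\log\|W(t,s;z)\|-\tau(s,t)\re z$ we have $\alpha=0$. Let us enumerate the rational pairs $(s,t)$. We can choose $x_k\geq k$ such that $|\tau_{x_k}-\tau|\leq1/k$ at the first $k$ of them. All the $\tau_x$, and hence $\tau$, are $1$-Lipschitz in each variable, so the convergence is uniform.
\fin

In particular, if $A_H$ is unicellular, then $\lambda_1=1$ almost everywhere, which means that $H=\xi\xi^*$ for a measurable unit vector $\xi(t)$. We then say that $H$ has {\it rank one}. (The rank of $\im A_H$ is that of $\int_0^\ell H$, and may still be infinite.) For such an $H$, $A_H$ is the operator
\begin{equation}\label{kernel}
\varphi\longmapsto i\int_0^tk(t,s)\varphi(s)\,ds,\qquad k(t,s)=\langle\xi(s),\xi(t)\rangle,
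\end{equation}
on $L^2[0,\ell]$. Indeed this operator is injective, hence simple: if it kills $\varphi$, then $g(t)=\int_0^t\varphi\xi$ is orthogonal to $g'(t)$, so $g=0$.

\medskip
Here is an example with $m=2$, on the interval $[-1,1]$. Let
$$\xi(t)=(\cos t,\sin t)\ \text{ for }t<0,\qquad \xi(t)=(\pm\sin t,\cos t)\ \text{ for }t>0.$$
For both signs, $\xi$ is analytic except for one jump, from $(1,0)$ to $(0,1)$. With the sign $+$, we have $H(t)+H(-t)=I$, so that $W(t,-t;z)=e^{zt}I$. The type is half the length of the interval and $A_H$ is not unicellular. With the sign $-$, we will see that $A_H$ is unicellular.

The difference is visible on the path $\gamma(t)=\int_0^t(2H-I)$, which lies in the plane of real symmetric traceless matrices. With the sign $+$, $\gamma$ follows an arc of a circle and comes back along the same arc. With the sign $-$, it comes back along a second circle, externally tangent to the first one, and it is injective.

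Two features of this example are general. When an operator (\ref{kernel}) is not unicellular, at least half of the type is lost on arbitrarily short intervals. For $m=2$, this happens only where $\gamma$ retraces itself.

\section{Locality of unicellularity}

Let $H$ be any Hamiltonian, with $m$ finite or not. We set
$$M(t)=\frac12\int_0^t(\lambda_1+\lambda_2),\qquad\rho(s,t)=\tau(s,t)-\big(M(t)-M(s)\big).$$
An interval $[s,t]$, with $s<t$, is called {\it deficient} if $\rho(s,t)\leq0$. When $H$ has rank one, or when $m=2$, this means $\tau(s,t)\leq\frac12(t-s)$.

The main step is a condition under which types add. It plays the part of the avalanche principle of Goldstein and Schlag \cite{gs}, and its proof is a variant of the classical reduction of order.

\begin{lemm}\label{add}
Let $r\leq s\leq t$. If $\rho(r,u)\geq\rho(r,s)$ for all $u\in[s,t]$, then
$$\tau(r,t)=\tau(r,s)+\tau(s,t),\quad\text{that is}\quad\rho(s,t)=\rho(r,t)-\rho(r,s).$$
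\end{lemm}

\dem We first find solutions which have the largest possible growth at all times simultaneously. Let $(u_j)$ be a dense sequence in $[r,\ell]$. Fix $k$, and let $T_j=W(u_j,r;x_k)$ for $j\leq k$. There is a subspace $F\subset G$, of dimension $d\leq k$, such that $\|T_j|_F\|\geq\frac12\|T_j\|$ for all $j\leq k$. So there are unit vectors $f_j\in F$ such that
$$|T_ja|\geq\tfrac12\|T_j\|\,|\langle a,f_j\rangle|\qquad(a\in F).$$
On the unit sphere of $F$, the set where $|\langle a,f_j\rangle|<1/k$ has normalized measure $1-(1-k^{-2})^{d-1}<1/k$. Hence some unit vector $a_k$ satisfies $|T_ja_k|\geq\|T_j\|/(2k)$ for all $j\leq k$. Let $y_k(u)=W(u,r;x_k)a_k$. The functions $x_k^{-1}\log|y_k|$ are $1$-Lipschitz, so lemma \ref{type}(iii) gives
\begin{equation}\label{dominant}
x_k^{-1}\log|y_k(u)|\longrightarrow\tau(r,u)\quad\text{uniformly on }[r,\ell].
\end{equation}

Now write $x=x_k$ and $y=y_k$. Let $v$ be any solution of $v'=xHv$ with $|v(s)|=1$. If $y\wedge v\neq0$, the logarithmic derivative of $|y\wedge v|$ is $x\tr(HP)$, where $P$ is the orthogonal projection on the span of $y$ and $v$. This is at most $x(\lambda_1+\lambda_2)$. So in all cases
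\begin{equation}\label{wedge}
|y\wedge v|(u)\leq|y(s)|\,e^{2x(M(u)-M(s))}\qquad(u\geq s).
\end{equation}
Let $P_y$ and $P_v$ be the orthogonal projections on the lines of $y$ and $v$. The only possible non-zero eigenvalues of $P_v-P_y$ are $\pm|y\wedge v|/(|y||v|)$, each with multiplicity one. Since $0\leq H\leq I$,
$$\left(\frac{|v|}{|y|}\right)'=x\,\frac{|v|}{|y|}\,\tr\big(H(P_v-P_y)\big)\leq x\,\frac{|y\wedge v|}{|y|^2}.$$
We integrate from $s$ to $t$, use (\ref{wedge}), and take the supremum over $v$:
$$\|W(t,s;x)\|\,\frac{|y(s)|}{|y(t)|}\leq1+x\int_s^t\frac{|y(s)|^2}{|y(u)|^2}\,e^{2x(M(u)-M(s))}\,du.$$
By (\ref{dominant}), the integrand is $\exp\big(2x_k[\rho(r,s)-\rho(r,u)+o(1)]\big)$, uniformly in $u$. By the hypothesis, the right hand side is therefore $e^{o(x_k)}$. Letting $k\to\infty$ gives $\tau(s,t)\leq\tau(r,t)-\tau(r,s)$. The opposite inequality is in lemma \ref{type}(ii).
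\fin

From now on we write $\beta(u)=\rho(0,u)$. This is a Lipschitz function, and $\beta(0)=0$. By lemma \ref{type}(ii) and Lebesgue's differentiation theorem, almost every $s$ satisfies
\begin{equation}\label{lebesgue}
\lim_{t\to s^+}\frac{\tau(s,t)}{t-s}=\lambda_1(s).
\end{equation}

\begin{prop}\label{full}
Suppose that, for some $\delta>0$, no interval of length less than $\delta$ is deficient. Then $\tau(0,\ell)=\int_0^\ell\lambda_1$.
\end{prop}

\dem Let us show that $\beta$ is non-decreasing. Otherwise $\beta(u_1)>\beta(u_2)$ for some $u_1<u_2$. As $\beta(u)>0$ for small $u>0$, the maximum $b$ of $\beta$ on $[0,u_2]$ is greater than both $\beta(0)$ and $\beta(u_2)$. Let $u_0$ be a point where it is attained. For $\epsilon\geq0$, let $J_\epsilon$ be the connected component of $u_0$ in $\{u\leq u_2:\beta(u)\geq b-\epsilon\}$. These compact intervals decrease to $J_0$ when $\epsilon\to0$.

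If $J_0$ is not a point, let $[s,t]$ be a short subinterval of $J_0$. If it is a point, let $[s,t]=J_\epsilon$ with $\epsilon>0$ small. In both cases $0<t-s<\delta$, and $\beta\geq\beta(s)=\beta(t)$ on $[s,t]$. Lemma \ref{add} gives $\rho(s,t)=0$, a contradiction.

So lemma \ref{add} applies with $r=0$ to all $s\leq t$, and $\tau(0,t)-\tau(0,s)=\tau(s,t)$. By (\ref{lebesgue}), the Lipschitz function $\tau(0,\cdot)$ has derivative $\lambda_1$ almost everywhere.
\fin

\begin{theo}\label{local}
The following are equivalent:
\begin{itemize}
\item[a:] $A_H$ is unicellular.
\item[b:] $H$ has rank one and $\tau(s,t)>\frac12(t-s)$ for all $s<t$.
\item[c:] $H$ has rank one and $\tau(s,t)>\frac12(t-s)$ for all short enough intervals.
\item[d:] Each point has a neighbourhood $J$ in $[0,\ell]$, which is an interval, such that the operator defined by $H|_J$ is unicellular.
\end{itemize}
\end{theo}

\dem We use theorem \ref{bkth} throughout. If $\tau(0,\ell)=\ell$, lemma \ref{type}(ii) forces $\lambda_1=1$ almost everywhere and $\tau(s,t)=t-s$ for all $s\leq t$. So (a) implies (b) and (d). Clearly (b) implies (c). So does (d), because by compactness every short enough interval lies in one of the intervals $J$. Finally (c) implies (a) by proposition \ref{full}.
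\fin

\begin{coro}\label{half}
The operator (\ref{kernel}) is unicellular if one of the following inequalities holds for all short enough intervals $J$:
$$\Big\|\frac1{|J|}\int_J\xi\xi^*\Big\|>\frac12,\qquad\qquad\frac1{|J|^2}\int_J\!\int_J|k(t,s)|^2\,ds\,dt>\frac12 .$$
In neither of them can $>$ be replaced by $\geq$.
\end{coro}

\dem The first inequality gives (c) by lemma \ref{type}(ii). If $B$ is the mean of $\xi\xi^*$ over $J$, the second one reads $\tr B^2>\frac12$. It implies the first, since $\tr B^2\leq\|B\|\tr B=\|B\|$. For $m=2$ the weak inequalities always hold, whereas the example with the sign $+$ is not unicellular.
\fin

The corollary applies when $\xi\xi^*$ has vanishing mean oscillation, or small enough mean oscillation. It also applies when $\xi$ has one-sided limits everywhere and no jump between orthogonal vectors, since near each point there is then a fixed unit vector $e$ with $|\langle\xi,e\rangle|^2>\frac12$. Finally it applies to the example with the sign $-$, for which $\|\int_s^tH\|=\frac12(t-s+|\gamma(t)-\gamma(s)|)$ with $\gamma$ injective.

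For a general Hamiltonian, the whole loss of type takes place on deficient intervals:

\begin{prop}\label{loss}
There are deficient intervals $[s_j,t_j]$, at most countably many and with disjoint interiors, such that
$$\tau(0,\ell)=\sum_j\tau(s_j,t_j)+\int_N\lambda_1,$$
where $N$ is the complement of their union.
\end{prop}

\dem Let $u_0$ be a point where $\beta$ is minimal. If $u_0>0$, then $[0,u_0]$ is deficient, and it will be one of our intervals. The set
$$K=\{s\geq u_0:\ \beta\geq\beta(s)\text{ on }[s,\ell]\}$$
is closed and contains $u_0$ and $\ell$. By lemma \ref{add}, $\tau(0,t)-\tau(0,s)=\tau(s,t)$ whenever $s\in K$ and $t\geq s$. By (\ref{lebesgue}), $\tau(0,\cdot)$ has derivative $\lambda_1$ almost everywhere on $K$.

Let $(s,t)$ be a component of $[u_0,\ell]\setminus K$. If there were a number $c$ with $\beta(s)<c<\beta(t)$, the last point of $(s,t)$ where $\beta=c$ would belong to $K$. So $\beta(s)=\beta(t)$, and $\rho(s,t)=0$. The closures of these components are our other intervals. The formula follows by integrating the derivative of $\tau(0,\cdot)$.
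\fin

\section{Classification in rank two}

We now suppose that $m=2$. The traceless hermitian $2\times2$ matrices, with the operator norm, form a Euclidean space $\R^3$, on which unitary conjugations induce all the rotations. The formula
$$\gamma(t)=\int_0^t(2H-I)$$
identifies Hamiltonians with $1$-Lipschitz paths $\gamma:[0,\ell]\to\R^3$ starting from $0$. We have $\lambda_1=\frac12(1+|\gamma'|)$.

Following Hambly and Lyons \cite{hl}, we say that $\gamma$ is {\it tree-like} on $[s,t]$ if there is a continuous function $h\geq0$ on $[s,t]$ such that $h(s)=h(t)=0$ and
$$|\gamma(v)-\gamma(u)|\leq h(u)+h(v)-2\min_{[u,v]}h\qquad(s\leq u\leq v\leq t).$$
Two paths are {\it equivalent} if the first, followed by the reverse of the second, is tree-like. We will use the following results of \cite{hl}, about paths of finite length. A path is tree-like if and only if all its iterated integrals of positive order vanish. Two paths are equivalent if and only if they have the same iterated integrals. Each class contains a shortest path, unique up to parametrization, which is called {\it reduced}. We denote by $L(\gamma)$ the length of the reduced path equivalent to $\gamma$.

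\begin{theo}\label{classification}
Let $m=2$.
\begin{itemize}
\item[a:] The type of $W_H$ is $\frac12\big(\ell+L(\gamma)\big)$.
\item[b:] $A_H$ is unicellular if and only if $|\gamma'|=1$ almost everywhere and $\gamma$ is tree-like on no interval of positive length.
\item[c:] The non-zero simple dissipative Volterra operators with imaginary part of rank at most two are classified, up to unitary equivalence, by a number $\ell>0$ and a reduced path of length at most $\ell$ starting from $0$ in $\R^3$, up to rotation. The unicellular ones are those whose path has length $\ell$.
\end{itemize}
\end{theo}

The matrix
$$V(t,s;z)=e^{-z(t-s)/2}\,W(t,s;z)$$
solves $V'=\frac z2\gamma'V$. So it depends only on the iterated integrals of $\gamma|_{[s,t]}$, and it is inverted when the path is reversed. For real $z$ it describes the development in hyperbolic space of a dilate of $\gamma$. The idea of recovering a length from this development is due to Hambly and Lyons; it was carried out under regularity or local assumptions on the path in \cite{hl,lx,bg}.

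\begin{lemm}\label{tree}
For $s<t$, the following are equivalent: $[s,t]$ is deficient; $\gamma$ is tree-like on $[s,t]$; $V(t,s;z)=I$ for all $z$.
\end{lemm}

\dem The second property implies the third by \cite{hl}, and the third clearly implies the first. For the remaining implication, note that lemma \ref{type}(ii) now gives
\begin{equation}\label{chord}
|\gamma(v)-\gamma(u)|\leq2\rho(u,v)\qquad(u\leq v).
\end{equation}
If $[s,t]$ is deficient, the function $h=2\rho(s,\cdot)$ is thus non-negative and vanishes at $s$ and $t$.

Let $s\leq u\leq v\leq t$, and let $w$ be a point where $h$ is minimal on $[u,v]$. Since $h(s)\leq h(w)\leq h(u)$, there is a last point $w'\in[s,u]$ with $h(w')=h(w)$. Then $h\geq h(w')$ on $[w',v]$. By lemma \ref{add},
$$2\rho(w',u)=h(u)-h(w),\qquad2\rho(w',v)=h(v)-h(w).$$
By (\ref{chord}) and the triangle inequality, $|\gamma(v)-\gamma(u)|\leq h(u)+h(v)-2h(w)$.
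\fin

\noindent\underline{\bf Proof of theorem \ref{classification} :} Computing $V$ along the reduced path gives $\|V(\ell,0;x)\|\leq e^{xL(\gamma)/2}$ for $x>0$. So $2\rho(0,\ell)\leq L(\gamma)$. On the intervals of proposition \ref{loss}, we have $\tau(s_j,t_j)=\frac12(t_j-s_j)$ by lemma \ref{tree}. That proposition therefore reads
$$2\rho(0,\ell)=\int_N|\gamma'|.$$
These intervals are tree-like, so the iterated integrals of $\gamma$ do not change when $\gamma'$ is replaced by $0$ on finitely many of them. Since iterated integrals are continuous in $\gamma'\in L^1$, the same holds for all of them together. Hence $\gamma$ is equivalent to a path of length $\int_N|\gamma'|$, and $L(\gamma)\leq2\rho(0,\ell)$. This proves (a).

Assertion (b) follows from theorem \ref{local} and lemma \ref{tree}.

For (c), let $H$ and $\tilde H$ have the same monodromy. As $\det W_H=e^{\ell z}$, they are defined on the same interval. The path $\gamma$ followed by the reverse of $\tilde\gamma$ is $1$-Lipschitz and its matrix $V$ is the identity, so it is tree-like by lemma \ref{tree}. Conversely, two equivalent paths defined on $[0,\ell]$ give the same monodromy. Any reduced path of length at most $\ell$ has a $1$-Lipschitz parametrization by $[0,\ell]$. It only remains to apply theorems \ref{model} and \ref{bkth}, and (a).
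\fin

\section{More on higher rank}

For $m\geq3$, a loss of type need not come from a retracing in a fixed plane of $G$. For instance, let $\xi$ take three orthogonal values, each on a set which meets every interval in positive measure. Then $A_H$ is a direct sum of three non-zero operators, although $\xi$ stays in a plane on no interval. We now describe what replaces tree-like paths when $m$ is any finite number.

Let us call {\it sheet} a Lipschitz map $S$ from a rectangle $[0,\ell]\times[0,T]$ to the hermitian $m\times m$ matrices, such that almost everywhere
$$\partial_sS\geq0,\qquad\partial_tS\geq0,\qquad[\partial_sS,\partial_tS]=0.$$
The last condition, $dS\wedge dS=0$, is the equation of the curved flats of Ferus and Pedit \cite{fp}. The first lemma below is a Lipschitz version of their zero curvature representation. We will use the rule $d(dS\cdot\Theta)=-dS\wedge d\Theta$ for Lipschitz $S$ and $\Theta$. It holds in the sense of distributions, as one sees by smoothing $S$.

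\begin{lemm}\label{flat}
Let $S$ be a sheet. The equation $dW=z\,dS\cdot W$ has the same monodromy along the two paths from $(0,0)$ to $(\ell,T)$ in the boundary of the rectangle.
\end{lemm}

\dem Let $S_0=I$ and $S_1=S-S(0,0)$. We define by induction Lipschitz maps $S_n$ such that $dS_n=dS\cdot S_{n-1}$ and $S_n(0,0)=0$. This is possible because the form $dS\cdot S_{n-1}$ is bounded and closed:
$$d(dS\cdot S_{n-1})=-dS\wedge dS\cdot S_{n-2}=0.$$
The identity $S_n(q)-S_n(p)=\int_p^qdS\cdot S_{n-1}$ holds along almost all horizontal and vertical lines. It then holds along all of them, because such Stieltjes integrals are continuous under uniform convergence with a common Lipschitz bound. So both monodromies have the Taylor series $\sum_nS_n(\ell,T)z^n$.
\fin

To construct sheets, we use the Hardy space $\Ha$ of the right half-plane, with values in $\C^m$. A matrix function is {\it inner} if it is holomorphic and contractive in this half-plane, with unitary boundary values. We need the Beurling--Lax theorem \cite{lax} in the following form. Let $E\subset\Ha$ be a closed subspace, invariant under all the $e^{-\delta z}$ with $\delta\geq0$, and containing $e^{-cz}\Ha$ for some $c\geq0$. Then $E=\Phi\Ha$ for an inner $m\times m$ function $\Phi$, unique up to a constant unitary right factor. Moreover, $\Phi_1\Ha\subset\Phi_2\Ha$ if and only if $\Phi_2^{-1}\Phi_1$ is inner.

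In this situation $\Psi=e^{-cz}\Phi^{-1}$ is inner, and $\Phi(z)=e^{-cz}\Psi(-\bar z)^*$ on the imaginary axis. This formula extends $\Phi$ to an entire function, which satisfies $\Phi(z)^{-1}=\Phi(-\bar z)^*$. We normalize it by $\Phi(0)=I$, and we set $\Theta_E=\Phi^{-1}$.

Let $H$ and $\tilde H$ be measurable on $[0,\ell]$ and $[0,T]$ respectively, with values between $0$ and $I$; their traces play no part here. Let $W$ and $\tilde W$ be the solutions of the corresponding systems, and
$$E_s=W(s,0;\cdot)^{-1}\Ha,\qquad\tilde E_t=\tilde W(t,0;\cdot)^{-1}\Ha,\qquad E(s,t)=E_s\cap\tilde E_t.$$
Both $W(s+\delta,s;z)^{-1}$ and $e^{-\delta z}W(s+\delta,s;z)$ are inner. Hence
\begin{equation}\label{chain}
e^{-\delta z}E_s\subset E_{s+\delta}\subset E_s,
\end{equation}
and similarly for $\tilde E_t$. In particular $\Theta_{E(s,t)}$ is defined.

\begin{lemm}\label{sheet}
The map $S(s,t)=\Theta_{E(s,t)}'(0)$ is a sheet, and
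$$S(s,0)=\int_0^sH,\qquad S(0,t)=\int_0^t\tilde H.$$
\end{lemm}

\dem The boundary values follow from $E(s,0)=E_s$ and $E(0,t)=\tilde E_t$. Let $q$ be obtained from a point $p$ by adding $\delta>0$ to one coordinate. By (\ref{chain}), $e^{-\delta z}E(p)\subset E(q)\subset E(p)$. So, if $U=\Theta_{E(q)}\Theta_{E(p)}^{-1}$, both $U^{-1}$ and $e^{-\delta z}U$ are inner. Expanding at $z=0$, we see that $U'(0)=S(q)-S(p)$ is hermitian and lies between $0$ and $\delta I$. So $S$ is Lipschitz, with non-negative partial derivatives.

We also have $\|U(z)\|\leq e^{\delta|z|}$ on the whole plane. Cauchy's inequalities on the circle $|z|=1/\delta$ give
$$U(1)=I+S(q)-S(p)+O(\delta^2).$$
Hence the invertible matrix $\Theta(p)=\Theta_{E(p)}(1)$ is Lipschitz in $p$, and $d\Theta=dS\cdot\Theta$ almost everywhere. Differentiating this relation gives $dS\wedge dS\cdot\Theta=0$.
\fin

\begin{theo}\label{general}
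Let $H$ be a Hamiltonian, with $m$ finite. The type of $W_H$ is the least $T$ for which there is a sheet on $[0,\ell]\times[0,T]$ such that
$$S(s,0)=\int_0^sH,\qquad S(0,t)=tI,\qquad S(s,T)=TI.$$
So $A_H$ is unicellular if and only if there is no such sheet with $T<\ell$.
\end{theo}

\dem Given such a sheet, lemma \ref{flat} yields $UW_H=e^{Tz}I$, where $U$ is the monodromy along the side $s=\ell$. Since $S$ is non-decreasing on this side, $U(x)^{-1}$ is contractive for $x>0$. So $\tau(0,\ell)\leq T$.

Conversely, let $T=\tau(0,\ell)$, and apply lemma \ref{sheet} with $\tilde H=I$, so that $\tilde E_t=e^{-tz}\Ha$. By lemma \ref{type}(i), $e^{-Tz}W_H$ is inner. Therefore $\tilde E_T\subset E_\ell\subset E_s$ for all $s$. This gives $E(s,T)=\tilde E_T$, and $S(s,T)=TI$. The last assertion follows from theorem \ref{bkth}.
\fin

For example, if $\int_0^sH$ is diagonal with entries $h_j(s)$, the diagonal matrix with entries $\max(h_j(s),t)$ is such a sheet for $T=\max_jh_j(\ell)$.

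The same two lemmas describe the lack of uniqueness in the inverse monodromy problem for our systems (cf \cite{ad} for this problem).

\begin{prop}
Let $m$ be finite. Two Hamiltonians $H$ and $\tilde H$ on $[0,\ell]$ have the same monodromy if and only if there is a sheet on $[0,\ell]^2$ which is constant on the sides $s=\ell$ and $t=\ell$, and such that $S(s,0)=\int_0^sH$ and $S(0,t)=\int_0^t\tilde H$.
\end{prop}

\dem The condition is sufficient by lemma \ref{flat}. If the monodromies are equal, then $E_\ell=\tilde E_\ell$. So $E(\ell,t)=E(s,\ell)=E_\ell$ for all $s$ and $t$, and the sheet of lemma \ref{sheet} is constant on these two sides.
\fin

\end{document}
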